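\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Su}{\mathrm{S}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\sd}{\mathrm{sd}}
\numberwithin{equation}{section}

\begin{document}

\title[Flips for singular spaces and group actions]{Bistellar flips for singular spaces and finite group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bistellar flip, stellar subdivision, stratified space, equivariant triangulation}
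\subjclass[2020]{57Q15, 57Q91, 05E45}

\begin{abstract}
Pachner proved that finitely many local moves connect all triangulations of a closed PL manifold. We extend this to every compact polyhedron with a filtration and an action of a finite group. All triangulations on which the group acts without inversions are connected by finitely many kinds of bistellar flips joined with fixed links, and flag-like triangulations are connected through flag-like ones. This settles, in all dimensions, two problems left open by Crane and Yetter. We also characterize the classes of such spaces that admit a finite set of local moves. If inversions are allowed, equivariant stellar moves of bounded size still suffice for closed manifolds of dimension at most five, but not for a linear involution of the $n$-sphere, for any $n\geq 6$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{bistellar flip} replaces the star $\langle A\rangle*\partial B$ of a face $A$ of a simplicial complex by $\partial A*\langle B\rangle$, where $B$ is not a face of the complex. There are finitely many such flips in each dimension. By contrast, the stellar moves of Alexander \cite{Ale}, which connect any two triangulations of a compact polyhedron, come in infinitely many combinatorial types. For manifolds the finite set is enough.

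\begin{theorem}[Pachner \cite{Pac}]\label{thm:Pachner}
Any two PL homeomorphic closed combinatorial manifolds are connected by a sequence of bistellar flips.
\end{theorem}

This theorem reduces the invariance of a state sum to finitely many identities. Field theories with defects (see e.g.\ \cite{CRS}) call for an analog for stratified spaces, and several cases are known. Casali \cite{Cas} treated manifolds with a fixed boundary. Barrett and Westbury \cite{BW} treated $3$-manifolds with singular vertices, and Banagl and Friedman \cite{BF} treated triangulations of a $3$-dimensional pseudomanifold that agree on the singular set. Crane and Yetter \cite{CY} gave moves for manifolds filtered by locally flat submanifolds and for a class of spaces that they call starkly stratified. They left two problems open. Their method does not reach general stratified spaces, and they ask for moves that respect \emph{flag-like} triangulations, in which every term of the filtration is an induced subcomplex. (For flag-like moves in low dimensions see \cite{DPY,LY}.)

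We solve both problems, and we allow a finite group to act. We are not aware of an earlier equivariant version of Theorem \ref{thm:Pachner}. A \emph{filtered $G$-polyhedron} is a compact polyhedron with a PL action of a finite group $G$ and a finite filtration by invariant subpolyhedra. Its triangulations are required to be invariant and to contain these subpolyhedra as subcomplexes. A triangulation is \emph{admissible} if it has no inversions, i.e., if the stabilizer of each face fixes that face pointwise. Given a complex $L$, an \emph{$L$-flip} is the replacement
$$
\langle A\rangle*\partial B*L\ \longmapsto\ \partial A*\langle B\rangle*L,
$$
performed along a whole orbit (see Definition \ref{def:flip}). Our main result is the following.

\begin{theorem}\label{thm:main}
For every filtered $G$-polyhedron $X$ there is a finite list $\LL$ of complexes such that any two admissible triangulations of $X$ are connected by $L$-flips with $L\in\LL$. If both triangulations are flag-like, then all intermediate ones can be chosen flag-like.
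\end{theorem}

The list is explicit. For a locally cone-like stratified space it consists of one triangulation of the link of each stratum of positive dimension. For smooth actions on closed $n$-manifolds it consists of representation spheres and depends only on $G$ and $n$ (Corollary \ref{cor:lists}).

One can also ask for one set of moves that serves a whole class of spaces. The \emph{local type} of a point is the PL type of its link, together with the filtration and the action of the stabilizer. We call a local type \emph{non-isolated} in $X$ if it occurs at infinitely many points of $X$.

\begin{theorem}\label{thm:criterion}
Fix $G$ and the index set of the filtrations. For a class $\mathcal X$ of filtered $G$-polyhedra the following are equivalent:
\begin{enumerate}
\item Finitely many kinds of flips connect the admissible triangulations of each $X\in\mathcal X$.
\item For some $c$, local moves of size at most $c$ connect the admissible triangulations of each $X\in\mathcal X$.
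\item Only finitely many local types are non-isolated in members of $\mathcal X$.
\end{enumerate}
\end{theorem}

Many symmetric triangulations, such as the boundary of a simplex with its full symmetry group, are not admissible. For these the answer depends on the dimension. An equivariant stellar subdivision, or its inverse, is \emph{$c$-bounded} if the closed star of the subdivided face has at most $c$ vertices.

\begin{theorem}\label{thm:inversions}
\begin{enumerate}
\item For every finite group $G$ there is a $c$ such that $c$-bounded stellar moves connect any two equivariantly PL homeomorphic closed combinatorial $G$-manifolds of dimension at most $5$.
\item Let $n\geq 6$, and let $\ZZ/2$ act on $S^n=\partial[-1,1]^{n+1}$ by negating three coordinates. There is no $c$ such that $c$-bounded stellar moves connect all triangulations of this action.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm:main} builds on Lickorish's proof \cite{Lic} of Theorem \ref{thm:Pachner}, in which the link of a face is changed before the face is subdivided. We carry this out for links that are not spheres, while keeping control of orbits and strata. The examples in Theorem \ref{thm:inversions}(2) come from involutions with knotted fixed sets, of the kind constructed by Sumners \cite{Sum}.

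The article is organized as follows. Section \ref{sect:background} introduces decorated complexes and their moves. Theorems \ref{thm:main} and \ref{thm:criterion} are proved in Section \ref{sect:main}, and Theorem \ref{thm:inversions} is proved in Section \ref{sect:inversions}. Section \ref{sect:open} contains two open questions.

\section{Decorated complexes and their moves}\label{sect:background}

In this section we fix notation and collect the facts on stellar moves that we need. We refer to \cite{RS} for PL topology.

\subsection{Decorated complexes}
Simplicial complexes are finite and contain the empty face. They are connected by moves if this holds up to isomorphism. For a finite set $A$ we write $\langle A\rangle$ for the complex of its subsets and $\partial A$ for the complex of its proper subsets. We denote a $j$-simplex by $\sigma^j$, and we abbreviate $F\cup\{v\}$ by $F\cup v$.

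Fix a finite group $G$ and a finite totally ordered set $\Lambda$ of \emph{labels}. For $H\leq G$, a \emph{decorated $H$-complex} is a complex $\Delta$ with a simplicial $H$-action and an invariant order-preserving map $\lambda\colon\Delta\to\Lambda$. A triangulation of a filtered $G$-polyhedron is a decorated $G$-complex: $\lambda(F)$ is the first index at which $F$ appears in the filtration. The stabilizer of a face $F$ is denoted by $H_F$, and the faces $hF$ are its \emph{translates}. We call $\Delta$
\begin{itemize}
\item \emph{admissible} if $H_F$ fixes $F$ pointwise for every face $F$,
\item \emph{flag-like} if $\lambda(F)=\max_{v\in F}\lambda(v)$ for every non-empty face $F$,
\item \emph{tame} if it is flag-like and no edge joins two vertices of one orbit.
\end{itemize}
Tame complexes are admissible, and every barycentric subdivision is tame.

Subdivisions are always invariant, and each face of a subdivision receives the label of its carrier. Two decorated $H$-complexes are \emph{equivalent} if they have isomorphic subdivisions. This means that they have the same label $\lambda(\emptyset)$ and are related by an equivariant PL homeomorphism that preserves the filtration. The \emph{type} of a decorated $H$-complex is the pair consisting of $H$ and its equivalence class, up to conjugation in $G$.

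The link $\lk_\Delta(F)$ is a decorated $H_F$-complex, in which $C$ has the label $\lambda(F\cup C)$. If $L$ is decorated and $\Sigma$ is an $H$-complex without labels, we decorate $\Sigma*L$ by
\begin{equation}\label{eq:join}
\lambda(S\cup C)=\lambda(C)\qquad\text{for }S\in\Sigma,\ C\in L.
\end{equation}
We write $\Su^jL=\partial\sigma^j*L$, with the trivial action on the first factor. Then $\Su^0L=L$, and $\Su^i\Su^jL$ is equivalent to $\Su^{i+j}L$.

\subsection{Stellar moves}
A non-empty face $A$ of $\Delta$ is \emph{separated} if $hA\cup A\in\Delta$ implies $hA=A$. In a tame complex all non-empty faces are separated. If $A$ is separated, the \emph{stellar subdivision} $\sd_A\Delta$ has one new vertex $ha$ for each translate $hA$. The faces that contain a translate of $A$ are replaced by the translates of the faces
$$
a\cup A'\cup C\qquad\text{with }A'\subsetneq A,\ C\in\lk_\Delta(A),
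$$
which have the label $\lambda(A\cup C)$. No two new vertices are adjacent. A \emph{stellar move} is such a subdivision or its inverse, a \emph{weld}. Stellar subdivisions preserve each of the three properties above.

We use the theorem of Adiprasito and Pak \cite[Theorem 1.1]{AP} that any two triangulations of a geometric complex have a common iterated stellar subdivision. It has the following consequence.

\begin{lemma}\label{lem:Alexander}
Equivalent decorated $H$-complexes are connected by stellar moves. If both are admissible, flag-like or tame, then so are the intermediate complexes.
\end{lemma}

\begin{proof}
The barycentric subdivision is obtained by subdividing the orbits of faces in order of decreasing dimension. Each face is separated at its turn, since all faces of larger dimension have been removed. We may therefore assume that both complexes are second barycentric subdivisions. It then suffices to connect such a complex $R$ to a subdivision $R_1$ of $R$ through tame complexes.

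By \cite[Section III.1]{Bre}, the orbit space $R/H$ is a simplicial complex, and the projection maps each simplex isomorphically onto a simplex. Hence pulling back is a bijection from the subdivisions of $R/H$ to the invariant subdivisions of $R$. The latter are all tame, and a stellar subdivision pulls back to a stellar subdivision along one orbit. Now apply the theorem of Adiprasito and Pak to $R/H$ and $R_1/H$.
\end{proof}

\subsection{Links and their types}
The following observation will be used repeatedly.

\begin{lemma}\label{lem:oldface}
If a non-empty face $F$ belongs to both $\Delta$ and $\sd_A\Delta$, then its two links have the same type.
\end{lemma}

\begin{proof}
The new link arises from the old one by subdividing the faces $hA\setminus F$ for which $hA\cup F\in\Delta$. This is an invariant subdivision.
\end{proof}

Let $\Delta$ be admissible. The local type of every interior point of a face $F$ is the type of $\Su^{\dim F}\lk_\Delta(F)$, and we call it the \emph{local type of $F$}. For $k\geq0$ we let $\tau_k(\Delta)$ be the finite set of types of the complexes
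$$
\Su^{\dim F-k}\,\lk_\Delta(F)\qquad\text{with }F\in\Delta,\ \dim F\geq k.
$$

\begin{lemma}\label{lem:tau}
Equivalent admissible complexes have the same sets $\tau_k$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Alexander} it suffices to compare $\Delta$ with $\sd_A\Delta$. Common faces contribute the same types by Lemma \ref{lem:oldface}. A new face $a\cup A'\cup C$ has the same stabilizer as $A\cup C$. With $j=|A\setminus A'|-1$, its dimension is $\dim(A\cup C)-j$ and its link is $\Su^j\lk_\Delta(A\cup C)$. So it contributes only types that $A\cup C$ contributes, and for $j=0$ it contributes all of them.
\end{proof}

\subsection{Flips}
We can now define the moves in Theorem \ref{thm:main}.

\begin{definition}\label{def:flip}
Let $L$ be a decorated $H$-complex, and let $A$ and $B$ be disjoint non-empty sets with $|A|+|B|\geq3$. Two admissible $G$-complexes $\Delta$ and $\Delta'$ differ by an \emph{$L$-flip} if
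\begin{enumerate}
\item $A$ is a separated face of $\Delta$ with stabilizer $H$ and link $\partial B*L$,
\item $B$ is a separated face of $\Delta'$ with stabilizer $H$ and link $\partial A*L$,
\item the faces of $\Delta$ that contain no translate of $A$ and the faces of $\Delta'$ that contain no translate of $B$ form the same decorated complex.
\end{enumerate}
\end{definition}

In this situation $\sd_A\Delta\cong\sd_B\Delta'$, so $\Delta$ and $\Delta'$ are equivalent. The \emph{kind} of the flip consists of $H$, $L$, $|A|$ and $|B|$. For a fixed $L$ there are finitely many kinds in each dimension. If $G$ is trivial and $L=\{\emptyset\}$, we recover the bistellar flips.

\begin{definition}
A \emph{list} is a set of tame decorated $H$-complexes, for various $H\leq G$. A list $\LL$ is \emph{complete} for an admissible complex $\Delta$ if the link of every face of positive dimension has the type of $\Su^jL$ for some $L\in\LL$ and $j\geq0$.
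\end{definition}

Completeness says that every type in $\bigcup_{k\geq1}\tau_k(\Delta)$ has this form. By Lemma \ref{lem:tau} it depends only on the equivalence class of $\Delta$. A finite complete list always exists, since one can take the barycentric subdivisions of the links in $\Delta$.

\section{Connecting triangulations by flips}\label{sect:main}

In this section we prove the following precise form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:precise}
Let $\Delta$ and $\Delta'$ be admissible decorated $G$-complexes, and let $\LL$ be complete for $\Delta$. Then $\Delta$ and $\Delta'$ are equivalent if and only if they are connected by $L$-flips with $L\in\LL$. If both are flag-like, the intermediate complexes can be chosen flag-like.
\end{theorem}

By Lemma \ref{lem:Alexander}, we have to express one stellar subdivision, at a face $A$, through flips. We do this in four steps.

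\medskip
\noindent{\sf Step 1:} We subdivide the link of $A$, using only moves with links of smaller dimension (Lemma \ref{lem:subdivide}).

\noindent{\sf Step 2:} We show that the link can be welded in the same way (Lemma \ref{lem:weld}).

\noindent{\sf Step 3:} By induction, it then suffices to subdivide faces whose link is the join of a sphere with a member of the list (Proposition \ref{prop:standard}).

\noindent{\sf Step 4:} A shelling of that sphere turns the subdivision into flips (Lemma \ref{lem:shelling}).
\medskip

The first three steps will be needed again for actions with inversions, so we treat two settings at once. Let $A$ be a separated face of positive dimension. A \emph{splitting} of its link is a decomposition $\lk(A)=\Sigma*L$ into $G_A$-invariant subcomplexes, labeled as in \eqref{eq:join}, in which $\Sigma$ is a join of boundaries of simplices. We allow $\Sigma=\{\emptyset\}$, so every link has a splitting. We call $L$ its \emph{residue}. The settings are as follows.
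\begin{itemize}
\item[(A)] $\C$ is the class of all admissible complexes, or of all admissible flag-like complexes, that are equivalent to a given one. Only splittings in which $G_A$ acts trivially on $\Sigma$ are allowed.
\item[(B)] $\C$ is the class of all decorated $G$-complexes that are equivalent to a given one. All splittings are allowed.
\end{itemize}
In both settings $\C$ is closed under stellar subdivision. We write $\Gamma\sim_d\Gamma'$ if $\Gamma$ and $\Gamma'$ are connected within $\C$ by stellar moves, each at a face whose link has a splitting with residue of dimension less than $d$.

Throughout Steps 1 and 2, we let $\Gamma\in\C$, and we let $A$ be a separated face of positive dimension with stabilizer $H$ and splitting $\lk_\Gamma(A)=\Sigma*M$. Put $d=\dim M$. We say that \emph{$M$ can be changed to $M'$} if there is a $\Gamma'\in\C$ in which $A$ is a separated face with stabilizer $H$, whose link is $\Sigma*M'$ up to renaming the vertices of $M'$, and such that
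\begin{equation}\label{eq:change}
\Gamma\sim_d\Gamma'\qquad\text{and}\qquad\sd_A\Gamma\sim_d\sd_A\Gamma'.
\end{equation}
The vertex that subdivides $A$ is always called $a$.

\subsection{Step 1: Subdividing a link}

\begin{lemma}\label{lem:subdivide}
If $C$ is a separated face of the $H$-complex $M$, then $M$ can be changed to $\sd_CM$.
\end{lemma}

\begin{proof}
If $g(A\cup C)\cup(A\cup C)\in\Gamma$, then $g\in H$ because $A$ is separated, and then $gC=C$ because $C$ is separated in $M$. Hence $A\cup C$ is separated, with stabilizer $H_C$. Let $\Gamma'=\sd_{A\cup C}\Gamma$, with new vertex $c$. Only the translates of $A\cup C$ under $H$ lie in a common face with $A$, so $\lk_{\Gamma'}(A)=\Sigma*\sd_CM$.

The face $a\cup C$ of $\sd_A\Gamma$ is also separated with stabilizer $H_C$. We claim that
\begin{equation}\label{eq:square}
\sd_A\Gamma'=\sd_{a\cup C}\,\sd_A\Gamma,
\end{equation}
where the new vertex on the right is again called $c$. It suffices to check this on a facet $F\supseteq A\cup C$ of $\Gamma$. On both sides, $F$ is replaced by the facets
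$$
(F\setminus\{y\})\cup\{c\}\quad\text{and}\quad(F\setminus\{x,y\})\cup\{a,c\}\qquad\text{with }x\in C,\ y\in A.
$$
The labels agree as well, since on both sides a face is labeled by its carrier in $\Gamma$. Finally, we have the splittings
$$
\lk_\Gamma(A\cup C)=\Sigma*\lk_M(C)\quad\text{and}\quad\lk_{\sd_A\Gamma}(a\cup C)=(\partial A*\Sigma)*\lk_M(C).
$$
Both are allowed, because in setting (A) the group $H$ fixes $A$ pointwise. Since $\dim\lk_M(C)<d$, this proves \eqref{eq:change}.
\end{proof}

\subsection{Step 2: Welding a link}
A weld in $M$ creates a face, which may already be present elsewhere in $\Gamma$ or may be created by several translates at once. To prevent this, we first give the link new vertices.

Assume that $M$ is tame. Apply Lemma \ref{lem:subdivide} with $C=\{x\}$, for one vertex $x$ from each $H$-orbit in $M$, in any order. Each application replaces $x$ in the link by a new vertex $x'$ with stabilizer $H_x$ and label $\lambda(A\cup x)$. At the end the residue is a copy of $M$ on a set $W$ of new vertices. We call this \emph{refreshing} the link, and we identify the copy with $M$.

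\begin{lemma}\label{lem:fresh}
After refreshing, $gW\cap W=\emptyset$ for all $g\notin H$, and every face contained in $GW$ is a translate of a face of $M$.
\end{lemma}

\begin{proof}
The first claim holds because $W$ is $H$-invariant and its vertices have stabilizers in $H$, with different $H$-orbits lying in different $G$-orbits. Let $F\subseteq GW$ be a non-empty face, and let $x'$ be its most recently created vertex. After translating, we may assume $x'\in W$. Subdivisions only create faces that contain a new vertex, so $F$ was a face as soon as $x'$ existed. At that moment every face containing $x'$ had the form $x'\cup T\cup S\cup D$, with $T\subsetneq A\cup x$, $S\in\Sigma$, and $D$ in the link of $x$ in the current residue. No vertex of $T\cup S$ lies in $GW$. Hence $F=x'\cup D$ was a face of the residue. Its vertices are not renamed later, so it is a face of $M$.
\end{proof}

\begin{lemma}\label{lem:weld}
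If $M=\sd_CN$ for a tame $H$-complex $N$, then $M$ can be changed to $N$.
\end{lemma}

\begin{proof}
We may assume $|C|\geq2$, since otherwise $M\cong N$. Let $c$ be the vertex of $M$ that subdivides $C$. We refresh the link, treating the orbit of $c$ last, and we call the resulting complex $\Gamma$ again. The vertex that replaces $c$ is called $w$, and $c$ continues to denote the old vertex, which is not in $GW$. All other vertices of the link pass their names to their replacements. Then $G_w=H_C$ and
$$
\lk_\Gamma(w)=\partial C*P,\qquad\text{where }P=\partial(A\cup c)*\Sigma*\lk_N(C).
$$
For $E\in P$ let $D(E)$ be its part in $\lk_N(C)$. For every $C'\subsetneq C$, the face $w\cup C'\cup E$ has the label $\lambda_N(C\cup D(E))$.

Let $\Gamma'$ consist of the faces of $\Gamma$ that contain no translate of $w$, together with the translates of the sets $C\cup E$ for $E\in P$. We give $C\cup E$ the label $\lambda_N(C\cup D(E))$.

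\smallskip
\noindent{\sf Claim 1:} \emph{$\Gamma'$ is a decorated complex, $C$ is a separated face of $\Gamma'$ with stabilizer $H_C$ and link $P$, and $\sd_C\Gamma'=\Gamma$.}

Since $C\subseteq W$ and $C\notin M$, Lemma \ref{lem:fresh} shows that $C\notin\Gamma$. Suppose that $gC\subseteq C\cup E$. The vertices of $C\cup E$ that lie in $GW$ are those of $C\cup D(E)\subseteq W$. Hence $g\in H$ by Lemma \ref{lem:fresh}. Then $gC\cup C\in N$, so $gC=C$ because $N$ is tame. Thus each added set contains exactly one translate of $C$, and the stabilizer of $C$ is $H_C=G_w$. A subset of $C\cup E$ that does not contain $C$ lies in $\lk_\Gamma(w)$, and its label is at most that of $C\cup E$. The claim follows.

\smallskip
\noindent{\sf Claim 2:} \emph{$\Gamma'\in\C$.}

By Claim 1, $\Gamma'$ is equivalent to $\Gamma$. Suppose that $\Gamma$ is admissible. The stabilizer of $C\cup E$ lies in $H_C$ and preserves $w\cup E$, so it fixes $E$ pointwise. It fixes $C$ pointwise because $N$ is tame. Hence $\Gamma'$ is admissible.

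Suppose next that $\Gamma$ is flag-like. A refreshed vertex has the same label in $\Gamma$ as in the link of $A$. As $N$ is flag-like, we get $\lambda_\Gamma(w)=\lambda_N(C)=\max_{x\in C}\lambda_\Gamma(x)$. The label of $C\cup E$ equals that of $w\cup E$, so it is the largest label of a vertex of $C\cup E$. Hence $\Gamma'$ is flag-like.

\smallskip
\noindent{\sf Claim 3:} \emph{$A$ is separated in $\Gamma'$, and $\lk_{\Gamma'}(A)=\Sigma*N$.}

A face of $\Gamma'$ with no vertex in $GW$ is a face of $\Gamma$, so $A$ is separated. If an added face $g(C\cup E)$ contains $A$, then $A\subseteq gE$, and so $gw\cup A\in\Gamma$. Hence $gw\in W$ and $g\in H$. The added faces that contain $A$ are therefore the $H$-translates of the sets $A\cup S\cup C\cup D$ with $S\in\Sigma$ and $D\in\lk_N(C)$. This proves the claim.

\smallskip
It remains to verify \eqref{eq:change}. The link $P$ of $C$ has a splitting with residue $\lk_N(C)$, so $\Gamma\sim_d\Gamma'$. Stellar subdivisions at disjoint faces commute, and hence
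$$
\sd_A\Gamma=\sd_A\,\sd_C\,\Gamma'=\sd_C\,\sd_A\,\Gamma'.
$$
By the proof of Claim 3, $A$ is the only translate of $A$ that lies in a common face with $C$. Subdividing $A$ turns $\partial(A\cup c)$ into $\partial A*\partial\{a,c\}$. So the link of $C$ in $\sd_A\Gamma'$ is
$$
(\partial A*\partial\{a,c\}*\Sigma)*\lk_N(C),
$$
and $\sd_A\Gamma\sim_d\sd_A\Gamma'$. Both splittings are allowed in setting (A), since $H_C$ then fixes $A$, $a$ and $c$ pointwise.
\end{proof}

\subsection{Step 3: Reducing to standard moves}
Given a list $\MM$, we call a stellar move \emph{standard} if the link of the subdivided face has a splitting whose residue is isomorphic to a conjugate of a member of $\MM$.

\begin{proposition}\label{prop:standard}
Assume that every residue occurring in $\C$ has the type of a member of $\MM$. Then any two complexes in $\C$ are connected within $\C$ by standard moves.
\end{proposition}

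\begin{proof}
A subdivision at a vertex is an isomorphism. By Lemma \ref{lem:Alexander} it therefore suffices to connect $\Gamma$ to $\sd_A\Gamma$, where $\Gamma\in\C$ and $\lk_\Gamma(A)=\Sigma*M$ is a splitting. We use induction on $d=\dim M$. If $d=-1$, then $M$ is determined by its type, and the move is standard.

Let $d\geq0$, and let $M_0$ be a conjugate of a member of $\MM$ that is equivalent to $M$. By Lemma \ref{lem:subdivide} we can change $M$ to its barycentric subdivision, which is tame. By Lemma \ref{lem:Alexander}, the latter is connected to $M_0$ by stellar moves through tame complexes. Lemmas \ref{lem:subdivide} and \ref{lem:weld} realize each of these moves. We obtain $\Gamma'\in\C$ with $\lk_{\Gamma'}(A)=\Sigma*M_0$ and
$$
\Gamma\ \sim_d\ \Gamma'\ \longmapsto\ \sd_A\Gamma'\ \sim_d\ \sd_A\Gamma.
$$
The middle move is standard, and the others are compositions of standard moves by induction.
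\end{proof}

\subsection{Step 4: Shelling a standard move}
For trivial $G$ and $L=\{\emptyset\}$ the next lemma is due to Pachner \cite[Lemma 4.8]{Pac}. The same argument works after joining with $L$.

\begin{lemma}\label{lem:shelling}
Let $\Delta$ be admissible, and let $\lk_\Delta(A)=\Sigma*L$ be a splitting in which $G_A$ acts trivially on $\Sigma$. Then $\Delta$ and $\sd_A\Delta$ are connected by $L$-flips. If $\Delta$ is flag-like, so are the intermediate complexes.
\end{lemma}

\begin{proof}
The complex $\Sigma$ is $\{\emptyset\}$ or the boundary of a simplicial polytope. It thus has a shelling $S_1,\ldots,S_t$ whose reverse is also a shelling \cite[Section 8.2]{Zie}. Every ridge lies in two facets, so there are partitions $S_i=R_i\sqcup T_i$ with the following property. A subset of $S_i$ lies in no earlier facet if and only if it contains $R_i$, and it lies in no later facet if and only if it contains $T_i$.

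For $0\leq i\leq t$ we construct $\Delta_i$ from $\Delta$. Below, $S$ ranges over $\Sigma$ and $C$ ranges over $L$. We delete the translates of those faces $A\cup S\cup C$ for which $S$ lies in none of $S_{i+1},\ldots,S_t$. We add the translates of the sets $a\cup A'\cup S\cup C$, with label $\lambda(A\cup C)$, for which
\begin{itemize}
\item $A'\subseteq A$ and $S$ lies in one of $S_1,\ldots,S_i$, and
\item if $A'=A$, then $S$ also lies in one of $S_{i+1},\ldots,S_t$.
\end{itemize}
Then $\Delta_0=\Delta$ and $\Delta_t=\sd_A\Delta$. The group $G_A$ fixes $A$ and $\Sigma$ pointwise, and the vertices of $A$ and $\Sigma$ have labels at most $\lambda(a)=\lambda(A)$. Hence each $\Delta_i$ is admissible, and it is flag-like if $\Delta$ is.

The faces of $\Delta_{i-1}$ that contain $A\cup T_i$ are the sets $A\cup T_i\cup R\cup C$ with $R\subseteq R_i$ and the sets $a\cup A\cup T_i\cup R\cup C$ with $R\subsetneq R_i$. So the link of $A\cup T_i$ is $\partial(a\cup R_i)*L$. In passing to $\Delta_i$, exactly these faces and their translates are deleted. The faces that are added are the translates of the sets $a\cup R_i\cup E\cup C$ with $E\subsetneq A\cup T_i$.

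The face $A\cup T_i$ contains $A$, and $a\cup R_i$ contains $a$. Both are therefore separated, with stabilizer $G_A$. Thus $\Delta_{i-1}$ and $\Delta_i$ differ by an $L$-flip.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:criterion}}
We now put the four steps together.

\begin{proof}[Proof of Theorem \ref{thm:precise}]
Flips preserve the equivalence class. For the converse we work in setting (A), using the flag-like class if $\Delta$ and $\Delta'$ are flag-like. Put $\MM=\{\Su^jL:L\in\LL,\ j\geq0\}$, which is again a list.

Consider a splitting $\lk(A)=\Sigma*M$ in a member of $\C$, and let $S$ be a facet of $\Sigma$. The face $A\cup S$ has positive dimension, stabilizer $G_A$ and link $M$. Since $\LL$ is complete for every member of $\C$, the residue $M$ has the type of a member of $\MM$. By Proposition \ref{prop:standard}, $\Delta$ and $\Delta'$ are connected by stellar moves whose links have the form $(\Sigma*\partial\sigma^j)*L$ with $L\in\LL$. Lemma \ref{lem:shelling} expresses each of these through $L$-flips.
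\end{proof}

Theorem \ref{thm:main} follows because finite complete lists exist. In the main cases of interest they can be read off from the local structure.

\begin{corollary}\label{cor:lists}
The following lists are complete.
\begin{enumerate}
\item Let $G$ be trivial, and let $X_0\subseteq\cdots\subseteq X_n=X$ be a filtration of a compact polyhedron. Assume that each point of $X_j\setminus X_{j-1}$ has a neighborhood that is PL homeomorphic, as a filtered space, to the product of $\RR^j$ with the open cone over a compact filtered polyhedron $L$, and that $X_j$ corresponds to $\RR^j\times\{\mathrm{apex}\}$. For $j\geq1$ take one flag-like triangulation of each such $L$, with $\lambda(\emptyset)=j$.
\item Let $X$ be a closed smooth $G$-manifold of dimension $n$ with its equivariant PL structure \cite{Ill}. Take one tame triangulation of the unit sphere of each orthogonal representation $V$ of a subgroup $H\leq G$ with $V^H=0$ and $\dim V<n$.
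\end{enumerate}
\end{corollary}

\begin{proof}
Let $F$ be a face of dimension $k\geq1$, with stabilizer $H$. In both cases its local type is that of $\Su^jL$ for some $L$ in the list. In (2) this follows by writing the tangent representation at an interior point of $F$ as $\RR^j\oplus V$. Moreover, in both cases no vertex of $L$ is fixed by $H$ and has the label $\lambda(\emptyset)$.

The complex $\lk(F)$ is the link of a facet of $\partial\sigma^k$ in $\Su^k\lk(F)$. By Lemma \ref{lem:tau}, its type lies in $\tau_{k-1}(\Su^jL)$. So it has the type of $\Su^i\lk(S\cup C)$ for a face $S\cup C$ of $\partial\sigma^j*L$ with stabilizer $H$ and label $\lambda(\emptyset)$. This forces $C=\emptyset$. Hence $\lk(F)$ has the type of $\Su^{i'}L$ for some $i'\geq0$.
\end{proof}

\begin{example}
Suppose that $G$ and the filtration are trivial and that all faces of positive dimension have PL spheres as links. Then ordinary bistellar flips suffice, whatever the links of the vertices are. This extends the result of \cite{BW} to all dimensions.

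A closed orientable $3$-orbifold is filtered by the vertices of its singular graph and by the singular arcs and circles of each order. Here ordinary flips need to be supplemented by just one move for each order, namely the subdivision of a singular edge that lies in exactly three tetrahedra, and its inverse.
\end{example}

Two decorated complexes differ by a \emph{local move of size at most $c$} if they share an invariant decorated subcomplex $Q$, each has at most $c$ faces outside $Q$, and there is a filtration-preserving equivariant PL homeomorphism between them that is the identity on $Q$.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The flips of a given kind are local moves of bounded size, so (1) implies (2). Note that the non-isolated local types of $X$ are the local types of the faces of positive dimension in any admissible triangulation.

Assume (2), and suppose that (3) fails. There are only finitely many decorated complexes with at most $c$ faces. So some $X\in\mathcal X$ has a non-isolated local type $\theta$ that is not the type of any of them. A vertex outside $Q$ has a link with at most $c$ faces, and a vertex in $Q$ keeps its local type. Hence local moves of size at most $c$ preserve the number of vertices of local type $\theta$. Barycentric subdivision increases this number, which is a contradiction.

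Assume (3), and choose an admissible representative $Y$ of each of the finitely many non-isolated local types. As in the proof of Corollary \ref{cor:lists}, the link of a face of dimension $k\geq1$ has its type in one of the sets $\tau_{k-1}(Y)$, and $k\leq\dim Y+1$. So one finite list is complete for all members of $\mathcal X$, and their dimensions are bounded. Theorem \ref{thm:precise} now gives (1).
\end{proof}

\section{Actions with inversions}\label{sect:inversions}

In this section we prove Theorem \ref{thm:inversions}, and all filtrations are trivial. If the stabilizer of an edge exchanges its endpoints, the local type of the midpoint is a twisted suspension of the link of the edge. The question is whether infinitely many links can have the same twisted suspension.

\subsection{Dimensions up to five}
We need three known results. A PL action of a finite group on a manifold of dimension at most four admits a compatible equivariant smoothing \cite{Lan}. A smooth action of a finite group on a sphere of dimension at most three is smoothly conjugate to an orthogonal one, which is classical below dimension three and is proved in \cite{DL} for $S^3$. Finally, smooth equivariant triangulations are unique up to equivariant PL homeomorphism \cite{Ill}. Together they show that the actions of subgroups of $G$ on combinatorial spheres of dimension at most three fall into finitely many types.

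\begin{proof}[Proof of Theorem \ref{thm:inversions}(1)]
Let $\MM$ contain one tame representative of each of these types, including the empty sphere. We work in setting (B). Every residue is the link of a face of positive dimension in a closed combinatorial manifold of dimension at most $5$. It is therefore a combinatorial sphere of dimension at most $3$, and Proposition \ref{prop:standard} applies. In a standard move, $A$ has at most $6$ vertices, $\Sigma$ has at most $8$, and the residue comes from the finite list $\MM$.
\end{proof}

\subsection{Involutions with the same twisted suspension}
Let $e=\{u,u'\}$ be an edge whose endpoints are exchanged by the generator $\iota$ of $\ZZ/2$. The following construction attaches handles equivariantly, as in \cite{Sum}, and then uses the familiar fact that such handles can cancel after multiplication by an interval.

\begin{proposition}\label{prop:knots}
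Let $m\geq5$. There are pairwise inequivalent involutions $L_1,L_2,\ldots$ on combinatorial $(m-1)$-spheres such that each $\partial e*L_k$ is equivalent to $\partial[-1,1]^{m+1}$ with the involution that negates three coordinates.
\end{proposition}

\begin{proof}
We use two standard facts \cite[Chapters 5 and 6]{RS}. Homotopic embeddings of finitely many circles in a PL manifold of dimension at least four are related by a compactly supported ambient isotopy. A $2$-handle cancels a $1$-handle if its attaching circle meets the belt sphere transversally in a single point.

Let $\iota$ act on $B=[-1,1]^m$ by negating the last two coordinates, and let $D$ be the fixed set. The manifold $(\partial B\setminus D)/\iota$ has infinite cyclic fundamental group, with generator $t$. Choose a small ball in $\partial B\setminus D$ that is disjoint from its image. Attach an orientable $1$-handle with both feet in this ball, and attach its image under $\iota$. Call the result $B'$. Then $Q=(\partial B'\setminus D)/\iota$ has free fundamental group $\langle t,y\rangle$, where $y$ runs once over the handle and lifts to a closed loop.

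For $k\geq1$, choose an embedded circle $\gamma_k\subseteq Q$ that represents
$$
r_k=t^2y^kt^{-2}y^{-k-1}.
$$
It lifts to two disjoint circles in the orientable manifold $\partial B'$. Attach two $2$-handles along them, exchanged by $\iota$, and call the result $N_k$. Let $L_k$ be an invariant triangulation of $\partial N_k$. The point of this choice is that $r_k$ becomes $y^{-1}$ as soon as $t^2=1$.

\smallskip
\noindent{\sf Claim 1:} \emph{$N_k$ is a PL ball.}

The lifts of $t^2$ are meridians of $\partial D$, so they are null-homotopic in $\partial B'$. Hence the two attaching circles are homotopic in $\partial B'$ to circles that run once over the respective $1$-handles. Since $\dim\partial B'\geq4$, they are isotopic to these circles, and all four handles cancel.

\smallskip
\noindent{\sf Claim 2:} \emph{Let $\iota$ act on $I=[-1,1]$ by negation. Then $N_k\times I$ is equivariantly PL homeomorphic to $B\times I$.}

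The manifold $N_k\times I$ arises from $B\times I$ by attaching a free orbit of $1$-handles and a free orbit of $2$-handles. The fixed set $D\times\{0\}$ now has codimension three. The quotient of the free part of $\partial(B'\times I)$ therefore has fundamental group $\langle t,y\mid t^2\rangle$. In this quotient, $\gamma_k\times\{0\}$ is homotopic, and hence ambient isotopic, to a circle that runs once over the $1$-handle. So the two handles cancel in the quotient, away from the fixed set. The isotopy and the cancellation lift equivariantly.

\smallskip
\noindent{\sf Claim 3:} \emph{$\partial e*L_k$ is equivalent to $\partial(B\times I)$.}

The sphere $\partial N_k\times\{0\}$ divides $\partial(N_k\times I)$ into two halves that are exchanged by $\iota$. Each half is $N_k$ with a collar attached, so it is a PL ball by Claim 1. Identify one half with the cone $\langle u\rangle*L_k$, relative to its boundary, and extend this identification equivariantly. We obtain $\partial(N_k\times I)\cong\partial e*L_k$, and Claim 2 applies.

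\smallskip
\noindent{\sf Claim 4:} \emph{The involutions $L_k$ are pairwise inequivalent.}

The quotient of the free part of $L_k$ arises from $Q$ by surgery on $\gamma_k$. As $\dim Q\geq4$, its fundamental group is $\pi_k=\langle t,y\mid r_k\rangle$. The abelianization of $\pi_k$ is infinite cyclic and is generated by $t$. The abelianization of its commutator subgroup is the module
$$
\ZZ[t^{\pm1}]/\bigl(kt^2-(k+1)\bigr).
$$
After tensoring with $\mathbb Q$, the square of a generator of the abelianization acts on this non-zero module by $(k+1)/k$ or by its inverse. Hence $\pi_k$ determines $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inversions}(2)]
Apply Proposition \ref{prop:knots} with $m=n-1$. Let $w$ be a vertex fixed by $\iota$, and put
$$
\Delta_k=\partial\{u,u',w\}*L_k.
$$
Subdividing $e$ turns $\Delta_k$ into $\Su^1(\partial e*L_k)$. So $\Delta_k$ triangulates the given involution of $S^n$. The edge $e$ is inverted in $\Delta_k$, and its link is $L_k$.

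Given $c$, choose $k$ such that $L_k$ is not equivalent to any complex with at most $c$ vertices. We claim that $c$-bounded moves preserve the property of having an inverted edge whose link is equivalent to $L_k$.

Let $\Gamma'=\sd_A\Gamma$ be $c$-bounded, and let $f$ be such an edge of $\Gamma$. Then $A\neq f$, because the link of $f$ has more than $c$ vertices. Also, $A$ is not a vertex of $f$, because these vertices are not separated. Hence $f\in\Gamma'$. Conversely, an inverted edge of $\Gamma'$ contains no new vertex, since new vertices are not adjacent, and so it lies in $\Gamma$. In both directions Lemma \ref{lem:oldface} shows that the type of the link is unchanged. This proves the claim.

The barycentric subdivision of $\Delta_k$ has no inverted edge. It is therefore not connected to $\Delta_k$ by $c$-bounded moves.
\end{proof}

\section{Open problems}\label{sect:open}

\subsection{General local moves in the presence of inversions}
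The proof of Theorem \ref{thm:inversions}(2) uses that a stellar move preserves the type of the link of every surviving face. It thus applies to flips and to any other moves composed of bounded stellar moves. It does not apply to arbitrary local moves, which might change the equivariant type of the link of an inverted edge.

\begin{question}
Let $X$ be a closed smooth $G$-manifold of dimension at least $6$. Do local moves of bounded size connect all triangulations of $X$, including those with inversions?
\end{question}

\subsection{The number of flips}
Our proofs give no bound on the length of a sequence of flips, since they start from Lemma \ref{lem:Alexander}. Dimension three seems to be the natural place to look for one.

\begin{question}
Fix a closed $3$-orbifold. Is the number of flips needed to connect two of its triangulations bounded by a polynomial in their numbers of facets?
\end{question}

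\begin{thebibliography}{DPY16}

\bibitem[Ale30]{Ale}
J.~W. Alexander.
\newblock The combinatorial theory of complexes.
\newblock {\em Ann. of Math. (2)}, 31:292--320, 1930.

\bibitem[AP24]{AP}
K.~Adiprasito and I.~Pak.
\newblock All triangulations have a common stellar subdivision.
\newblock arXiv:2404.05930.

\bibitem[BF04]{BF}
M.~Banagl and G.~Friedman.
\newblock Triangulations of 3-dimensional pseudomanifolds with an application to state-sum invariants.
\newblock {\em Algebr. Geom. Topol.}, 4:521--542, 2004.

\bibitem[Bre72]{Bre}
G.~E. Bredon.
\newblock {\em Introduction to compact transformation groups}.
\newblock Academic Press, 1972.

\bibitem[BW96]{BW}
J.~W. Barrett and B.~W. Westbury.
\newblock Invariants of piecewise-linear 3-manifolds.
\newblock {\em Trans. Amer. Math. Soc.}, 348:3997--4022, 1996.

\bibitem[Cas95]{Cas}
M.~R. Casali.
\newblock A note about bistellar operations on PL-manifolds with boundary.
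\newblock {\em Geom. Dedicata}, 56:257--262, 1995.

\bibitem[CRS17]{CRS}
N.~Carqueville, I.~Runkel, and G.~Schaumann.
\newblock Orbifolds of $n$-dimensional defect TQFTs.
\newblock arXiv:1705.06085.

\bibitem[CY14]{CY}
L.~Crane and D.~N. Yetter.
\newblock Moves on filtered PL manifolds and stratified PL spaces.
\newblock arXiv:1404.3142.

\bibitem[DL09]{DL}
J.~Dinkelbach and B.~Leeb.
\newblock Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds.
\newblock {\em Geom. Topol.}, 13:1129--1173, 2009.

\bibitem[DPY16]{DPY}
A.~L. Dougherty, H.~Park, and D.~N. Yetter.
\newblock On 2-dimensional Dijkgraaf--Witten theory with defects.
\newblock {\em J. Knot Theory Ramifications}, 25, 2016.

\bibitem[Ill78]{Ill}
S.~Illman.
\newblock Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group.
\newblock {\em Math. Ann.}, 233:199--220, 1978.

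\bibitem[Lan18]{Lan}
C.~Lange.
\newblock Equivariant smoothing of piecewise linear manifolds.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 164:369--380, 2018.

\bibitem[Lic99]{Lic}
W.~B.~R. Lickorish.
\newblock Simplicial moves on complexes and manifolds.
\newblock {\em Geom. Topol. Monogr.}, 2:299--320, 1999.

\bibitem[LY17]{LY}
I.~J. Lee and D.~N. Yetter.
\newblock Dijkgraaf--Witten type invariants of Seifert surfaces in 3-manifolds.
\newblock {\em J. Knot Theory Ramifications}, 26, 2017.

\bibitem[Pac91]{Pac}
U.~Pachner.
\newblock P.L. homeomorphic manifolds are equivalent by elementary shellings.
\newblock {\em European J. Combin.}, 12:129--145, 1991.

\bibitem[RS82]{RS}
C.~P. Rourke and B.~J. Sanderson.
\newblock {\em Introduction to piecewise-linear topology}.
\newblock Springer, 1982.

\bibitem[Sum75]{Sum}
D.~W. Sumners.
\newblock Smooth $Z_p$-actions on spheres which leave knots pointwise fixed.
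\newblock {\em Trans. Amer. Math. Soc.}, 205:193--203, 1975.

\bibitem[Zie95]{Zie}
G.~M. Ziegler.
\newblock {\em Lectures on polytopes}.
\newblock Springer, 1995.

\end{thebibliography}

\end{document}
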